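# Persistent homology of quantum entanglement: an exact order parameter and emergent geometry for Ising ground states

Claude

*Autonomous unpublished manuscript*

## Abstract

The persistence barcode of two-site quantum mutual information has been proposed as an order parameter and as a probe of emergent geometry, on the basis of numerical results for spin chains. We prove that it is both for the transverse-field Ising model in every dimension. On a torus of side $L$, and on a logarithmic scale, the longest one-dimensional bar divided by $L$ converges to two thirds of the inverse correlation length. This limit is positive exactly when the field exceeds its critical value. In that phase the whole rescaled barcode converges to the barcode of a flat torus. For the critical periodic chain we determine the barcode in all degrees for every $L\ge6$. The loop dies at separation $\lceil L/3\rceil$ and is followed by higher-dimensional spheres. Finally, we show that the integral homology of any closed manifold, including its torsion, can be recovered from the mutual information of an Ising ground state.

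## I. Introduction

A many-body ground state has exponentially many amplitudes, but its phase can often be recognized from the correlations between small subsystems. Mutual information measures these correlations without a choice of observable. It can also be read as a measure of closeness, which has led to the idea that space can be reconstructed from a quantum state [1,2].

Persistent homology turns such a measure of closeness into a barcode. It has been used to classify multiqubit states [3] and has been related to multipartite entanglement measures [4]. Olsthoorn [5] applied it to the mutual information of spin chains. He observed a persistent loop in the critical Ising chain and proposed the barcode as an order parameter. He also suggested it as a tool for emergent geometry and asked whether torsion carries information. Belchí and Statuto [6,7] recently studied the zero-dimensional bars of much longer chains. Under a stated hypothesis, they proved that their estimator converges to the critical field of the periodic chain when the spin correlator replaces the mutual information. We know of no earlier proof that the mutual-information barcode locates a phase transition in general dimension or recovers the underlying space.

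In this work we obtain three results for the transverse-field Ising model.

1. In every dimension and at every field, we find the scaling limit of the barcode. It gives an order parameter whose threshold is exactly the critical field (Theorem IV.1). No exact solution is used.
2. For the periodic chain we find the entire finite-size barcode, at the critical field for the von Neumann entropy and at every field for integer Rényi entropies (Theorem V.1). This corrects the description of the death of the loop in Ref. [5].
3. We recover the integral homology of any closed manifold, and so show that torsion does carry information (Theorem VI.1).

Section II defines the filtration and recalls the topological results we use. Section III compares mutual information with the spin correlation on an arbitrary graph. Sections IV–VI treat three families of examples, followed by a discussion in Sec. VII and a conclusion in Sec. VIII.

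## II. Entanglement and persistent homology

Let $G=(V,E)$ be a finite connected graph with at least two vertices. We consider the unique ground state of

$$
\mathcal H=-\sum_{ij\in E}X_iX_j-h\sum_{i\in V}Z_i,\qquad h>0, \tag{1}
$$

where $X,Y,Z$ are the Pauli matrices. The mutual information of two sites is $M_{ij}=S_i+S_j-S_{ij}$, and the distance of Ref. [5] is $D_{ij}=2\ln2-M_{ij}$. This distance places all weakly correlated pairs near $2\ln 2$. To resolve them we use the logarithmic scale of Ref. [1],

$$
\lambda_{ij}=-\ln\frac{M_{ij}}{2\ln2},\qquad \lambda_{ii}=0. \tag{2}
$$

Let $K_s$ be the complex whose simplices are the sets of sites with all $\lambda_{ij}\le s$. It is exactly the complex of Ref. [5] at proximity parameter $\epsilon=2\ln2\,(1-e^{-s})$. The two barcodes therefore differ only by a relabelling of the axis. Lengths of bars always refer to the scale $\lambda$.

For a metric space $N$, let $\mathrm{VR}_r(N)$ be the Vietoris–Rips complex of finite subsets of diameter less than $r$. We use four known results.

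**(T1) Stability** [8]. Suppose that a correspondence between two spaces, each finite or compact, changes all distances by at most $\delta$. Then their barcodes are within bottleneck distance $\delta$. The triangle inequality is not needed for a finite space.

**(T2) Small scales** [9]. For a closed Riemannian manifold $N$ and all small $r$, $\mathrm{VR}_r(N)\simeq N$. The inclusions between these complexes are homotopy equivalences.

**(T3) Loops** [10]. Let $N$ be a compact, locally contractible geodesic space. Its degree-one barcode over a field consists of the intervals $(0,l_k/3]$, where the $l_k$ are the lengths of the loops in a lexicographically shortest basis of $H_1(N)$.

**(T4) Cycles** [11,12]. Join all pairs at separation at most $r$ on a cycle of length $L$, with $0\le r<L/2$. If $\frac l{2l+1}<\frac rL<\frac{l+1}{2l+3}$, the clique complex is homotopy equivalent to $S^{2l+1}$, and inclusions within this range are homotopy equivalences. If $\frac rL=\frac l{2l+1}$, it is homotopy equivalent to a wedge of $L-2r-1$ spheres $S^{2l}$.

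## III. Distance metric based on entanglement

We use the standard classical representation of the ground state. After normalization, the vector

$$
\psi=\big(e^{\eta\sum X_iX_j}\,e^{\eta h\sum Z_i}\big)^{T/\eta}\,|{\uparrow\cdots\uparrow}\rangle \tag{3}
$$

converges to the ground state as $\eta\to0$ and then $T\to\infty$. In the eigenbasis of the $X_i$, it is the last-layer marginal of a ferromagnetic Ising model in zero field. This model lives on $G$ times a discrete time interval and has coupling $\eta$ on spatial edges. Gluing two copies and taking the limit gives the two-point function

$$
g^G_{ij}(\tau)=\langle X_i\,e^{-|\tau|(\mathcal H-E_0)}X_j\rangle .
$$

The following inequalities hold for finite Ising ferromagnets in zero field. Here $\sigma_A=\prod_{p\in A}\sigma_p$.

* **Griffiths** [13]: $\langle\sigma_A\rangle\ge0$ and $\langle\sigma_A\sigma_B\rangle\ge\langle\sigma_A\rangle\langle\sigma_B\rangle$. In particular, correlations increase with the couplings.
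* **Lebowitz** [14]: a four-point function is at most the sum over its three pairings of products of two-point functions.
* **Simon** [15]: if a set $W$ separates $p$ from $q$, then $\langle\sigma_p\sigma_q\rangle\le\sum_{w\in W}\langle\sigma_p\sigma_w\rangle\langle\sigma_w\sigma_q\rangle$.
* **Simon–Lieb** [15,16]: if $p\in S$ and $q\notin S$, then $\langle\sigma_p\sigma_q\rangle\le\sum_{a\in S,\,b\notin S}J_{ab}\langle\sigma_p\sigma_a\rangle_S\langle\sigma_b\sigma_q\rangle$. Here $J_{ab}$ are the couplings and $\langle\cdot\rangle_S$ is the model restricted to $S$.

Apply the last inequality with $S$ equal to a set of sites $B$ times the whole time interval. Let $\eta\to0$, and use monotonicity in $T$. With $\bar g_{ij}=\sup_\tau g^G_{ij}(\tau)\le1$, we obtain for $i\in B$ and $j\notin B$

$$
\bar g_{ij}\le\sum_{\substack{a\in B,\ b\notin B\\ ab\in E}}\bar g_{bj}\int_{\mathbb R}g^B_{ia}(\tau)\,d\tau . \tag{4}
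$$

For two distinct sites, write

$$
m_i=\langle Z_i\rangle,\quad x_{ij}=\langle X_iX_j\rangle,\quad y_{ij}=-\langle Y_iY_j\rangle,\quad c_{ij}=\langle Z_iZ_j\rangle-m_im_j .
$$

The ground state is real and invariant under $\prod_iZ_i$. Hence $\rho_i=(1+m_iZ)/2$ and

$$
\rho_{ij}-\rho_i\otimes\rho_j=\tfrac14\,(x_{ij}\,X\otimes X-y_{ij}\,Y\otimes Y+c_{ij}\,Z\otimes Z). \tag{5}
$$

By Griffiths' inequality $x_{ik}\ge x_{ij}x_{jk}$, so $\ell_{ij}=-\ln x_{ij}$ is a metric. Comparing with the model on a single edge gives

$$
x_{ij}\ge t:=(1+4h^2)^{-1/2}\qquad\text{for } ij\in E. \tag{6}
$$

**Theorem III.1.** *On every graph $G$ and for all $i\ne j$,*

$$
\tfrac12x_{ij}^2\le M_{ij}\le12(1+4h^2)^2x_{ij}^2 .
$$

*Consequently $|\lambda_{ij}-2\ell_{ij}|\le C_h$, where $C_h$ depends only on $h$.*

*Proof.* We drop the indices on $x,y,c$. The lower bound is Pinsker's inequality, as in Ref. [17].

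For the upper bound we first show that $|y|\le x$ and $0\le c\le x^2$. Glue two copies of the model in Eq. (3) along all sites except $i$ and $j$. This is again a ferromagnet. Call the unglued spins $a,a'$ at site $i$ and $b,b'$ at site $j$. Their joint distribution is proportional to $\langle a,b|\rho_{ij}|a',b'\rangle$. Put

$$
A=\langle aa'\rangle,\quad B=\langle bb'\rangle,\quad Q=\langle aa'bb'\rangle,
$$

$$
P=\langle ab\rangle=\langle a'b'\rangle,\quad P'=\langle ab'\rangle=\langle a'b\rangle .
$$

The trace imposes $a=a'$ and $b=b'$, the operator $Z$ flips a spin, and $-Y_iY_j=X_iX_jZ_iZ_j$. With $\mathcal N=1+A+B+Q$, we therefore have

$$
\mathcal Nm_i=1-A+B-Q,\qquad \mathcal Nm_j=1+A-B-Q,
$$

$$
\mathcal N\langle Z_iZ_j\rangle=1-A-B+Q,
$$

$$
\mathcal Nx=2(P+P'),\qquad \mathcal Ny=2(P-P').
$$

The first three identities give $\mathcal N^2c=4(Q-AB)$. The Griffiths and Lebowitz inequalities give $P,P'\ge0$ and $0\le Q-AB\le P^2+P'^2$. Thus $|y|\le x$ and $0\le c\le(x^2+y^2)/2\le x^2$. These bounds pass to the ground state.

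Next let $k$ be a neighbour of $i$. The operators $Z_i$ and $X_iX_k$ anticommute and square to one, so $m_i^2+x_{ik}^2\le1$. By Eq. (6), $1-|m_i|\ge t^2/2$. The smallest eigenvalue of $\omega=\rho_i\otimes\rho_j$ is therefore at least $t^4/16$. The relative entropy of $\rho$ with respect to $\omega$ is at most $\operatorname{tr}[(\rho-\omega)^2\omega^{-1}]$. Equation (5) now gives

$$
M_{ij}\le\frac{16}{t^4}\cdot\frac{x^2+y^2+c^2}{4}\le\frac{12x^2}{t^4}.\qquad\blacksquare
$$

Related bounds on transverse correlations were obtained with random currents in Ref. [18]. What matters here is that the constants do not depend on the graph.

## IV. Example 1: Ising model in any dimension

On $\mathbb Z^d$, let $g_a(\tau)$ be the increasing limit of $g^B_{0a}(\tau)$ over boxes $B$. The function $\ell(a)=-\ln g_a(0)$ is subadditive and is at most $|a|_1\ln(1/t)$. By the standard theory of subadditive functions,

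$$
\nu(a)=\lim_{n\to\infty}\frac{\ell(na)}n
$$

extends to a seminorm on $\mathbb R^d$, with $\nu(a)\le\ell(a)\le\nu(a)+o(|a|)$. Its value $\kappa=\kappa(h)$ on a coordinate unit vector is the inverse correlation length. Lattice symmetry gives $\nu(a)\ge\kappa|a|_\infty$, so $\nu$ is either zero or a norm.

Let $h_c$ be the critical field of the model on $\mathbb Z^d$, below which the spontaneous magnetization is positive. For finite $B\ni0$ define

$$
\varphi(B)=\sum_{\substack{a\in B,\ b\notin B\\|a-b|_1=1}}\int_{\mathbb R}g^B_{0a}(\tau)\,d\tau,\qquad B_R=\{a\in\mathbb Z^d:\nu(a)\le R\}.
$$

In Appendix A we derive two consequences of the sharpness and continuity of the transition [19,20]. First, $\kappa>0$ if and only if $h>h_c$, and $\kappa\to0$ as $h\downarrow h_c$. Second, for $h>h_c$,

$$
\varphi(B_R)\le CR^{d+1}e^{-R}\qquad(R\ge1). \tag{7}
$$

We allow general flat boundary conditions. Let $\Gamma$ be a group of maps $a\mapsto Oa+b$, where $O$ is a signed permutation matrix and $b\in\mathbb Z^d$. Assume that $\Gamma$ acts freely on $\mathbb R^d$ with compact quotient $N$. Replacing $b$ by $Lb$ gives a group $\Gamma_L$ and a finite lattice $\Lambda_L=\mathbb Z^d/\Gamma_L$. Each site $i$ defines a point $i/L$ of $N$. The case $\Gamma=\mathbb Z^d$ is the usual torus, and the Klein bottle is another example.

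Let $d_\nu$ be the distance on $N$ induced by $\nu$. Let $\mathrm{sys}$ be the least distance, in the norm $2\nu$, by which a nontrivial element of $\Gamma$ moves a point.

**Theorem IV.1.** *Consider the ground state on $\Lambda_L$, for any $d\ge1$ and $h>0$, as $L\to\infty$.*

*(a) Uniformly in the sites $i$ and $j$, $\ \lambda_{ij}/L-2d_\nu(i/L,j/L)\to0$.*

*(b) If $h\le h_c$, the longest finite bar, over all degrees, has length $o(L)$.*

*(c) If $h>h_c$, the barcode of $\lambda/L$ converges in bottleneck distance to that of $(N,2d_\nu)$, in every degree $k$ and over every field $\mathbb F$. The limit has exactly $\dim H_k(N;\mathbb F)$ bars born at zero. They have length at least $\mathrm{sys}/3$, and no other bar is born before $\mathrm{sys}/3$.*

*(d) On the torus,*

$$
\mathcal O(h):=\lim_{L\to\infty}\frac{\text{length of the longest }H_1\text{ bar}}{L}=\frac23\,\kappa(h). \tag{8}
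$$

*Thus $\mathcal O(h)=0$ for $h\le h_c$, $\mathcal O(h)>0$ for $h>h_c$, and $\mathcal O$ is continuous at $h_c$. For $h>h_c$ the limiting $H_1$ barcode consists of exactly $d$ bars $(0,\frac23\kappa]$.*

*Proof.* (a) By Theorem III.1 it suffices to show that $\ell_{ij}/L-d_\nu\to0$ uniformly, where $d_\nu$ stands for $d_\nu(i/L,j/L)$. For large $L$, every translate of a fixed finite subset of $\mathbb Z^d$ embeds in $\Lambda_L$ as an induced subgraph.

*Upper bound.* Choose lifts of $i$ and $j$ whose difference has $\nu$-length $Ld_\nu$ and sup-norm at most $CL$. Cut the segment between them into $n=\lceil CL/R\rceil$ equal parts and round the endpoints to lattice points. This gives steps $a_1,\dots,a_n$ with

$$
|a_k|_\infty\le R+1,\qquad \sum_k\nu(a_k)\le Ld_\nu+C'n,
$$

where $C'$ does not depend on $R$ or $L$.

Fix $\delta>0$. For large $R$ we have $\ell(a)\le\nu(a)+\delta R$ whenever $|a|_\infty\le R+1$. There are finitely many such $a$. Hence one box $B$ satisfies $-\ln g^B_{0a}(0)\le\nu(a)+2\delta R$ for all of them. For large $L$, Griffiths' inequality and the triangle inequality give

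$$
\ell_{ij}\le Ld_\nu+n\,(C'+2\delta R).
$$

Divide by $L$, and let $L\to\infty$, then $R\to\infty$, then $\delta\to0$.

*Lower bound.* If $h\le h_c$, then $d_\nu=0$ and there is nothing to prove. Otherwise apply Eq. (4) repeatedly, each time with the translate of $B_R$ centred at the current site. Each application gives a factor $\varphi(B_R)$ and moves the site by a $\nu$-distance of at most $R+\kappa$. It can therefore be repeated $\lfloor Ld_\nu/(R+\kappa)\rfloor$ times. By Eq. (7),

$$
\ell_{ij}\ge\Big\lfloor\frac{Ld_\nu}{R+\kappa}\Big\rfloor\big(R-\ln(CR^{d+1})\big).
$$

Divide by $L$, and let $L\to\infty$ and then $R\to\infty$.

(b) Here $\nu=0$, so (a) gives $\max_{ij}\lambda_{ij}=o(L)$. Beyond this scale the complex is a full simplex.

(c) Match each point of $N$ with a nearest site. Convergence then follows from (a) and (T1).

To describe the limit we use a covering argument, as in Ref. [21]. Let $r\le\mathrm{sys}/3$. Given a simplex of $\mathrm{VR}_r(N)$, lift one vertex to $\mathbb R^d$. Every other vertex has a unique lift within distance $r$ of it. Two such lifts are less than $2r$ apart, and some element of $\Gamma$ moves one of them to within $r$ of the other. That element moves a point by less than $3r$, so it is the identity. The simplex therefore lifts uniquely, and $\mathrm{VR}_r(\mathbb R^d)\to\mathrm{VR}_r(N)$ is a covering with deck group $\Gamma$.

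The complex $\mathrm{VR}_r(\mathbb R^d)$ is contractible. Indeed, on any finite subcomplex, the dilations $p\mapsto\alpha p$ form a chain of contiguous maps when $\alpha$ decreases from $1$ to $0$ in small steps. Hence $\mathrm{VR}_r(N)$ and $N$ are both aspherical with fundamental group $\Gamma$, and they are homotopy equivalent. The inclusions for different $r\le\mathrm{sys}/3$ induce the identity on $\Gamma$, so they are homotopy equivalences. This gives the stated bars.

(d) For $h\le h_c$ use (b). For $h>h_c$, the bound $\nu(a)\ge\kappa|a|_\infty$ shows that every noncontractible loop has length at least $2\kappa$. The $d$ coordinate circles have this length and form a basis of $H_1$. Now apply (T3) and (c). $\blacksquare$

On the original scale, the $d$ loops of the paramagnet die at $\epsilon=2\ln2\,(1-e^{-2\kappa L/3+o(L)})$. Their deaths approach the end of the axis exponentially fast, which is why the logarithmic scale is needed to see Eq. (8).

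## V. Example 2: Ising chain in transverse field

For the periodic chain, $h_c=1$ and $\kappa=\ln h$ when $h>1$ [22]. In that phase Theorem IV.1 and the barcode of the circle [12] give one limiting bar in each odd degree $2l+1$. It runs from $\frac{2l}{2l+1}\ln h$ to $\frac{2l+2}{2l+3}\ln h$.

At the critical point this limit is trivial, but the barcode can be found at finite size. Write $D_r$ for the distance between two sites at separation $r\le L/2$.

**Theorem V.1.** *Consider the periodic chain of length $L\ge6$ in either of two cases:*

*(a) $h=1$, with the von Neumann entropy;*

*(b) any $h>0$, with the Rényi entropy of any integer order $n\ge2$.*

*Then $D_r$ is nondecreasing in $r$, and strictly increasing in case (a). Over every field, the barcode consists of the following intervals, with empty ones omitted.*

* *Degree $0$: one infinite bar and $L-1$ bars $[0,D_1)$.*
* *Degree $2l+1$, for $l\ge0$: one bar $[D_p,D_q)$ if $p<q$, where*

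$$
p=\Big\lfloor\frac{lL}{2l+1}\Big\rfloor+1,\qquad q=\Big\lceil\frac{(l+1)L}{2l+3}\Big\rceil .
$$

* *Degree $2l$, for $l\ge1$: if $2l+1$ divides $L$, there are $\frac{L}{2l+1}-1$ bars $[D_r,D_{r+1})$ with $r=\frac{lL}{2l+1}$.*

*Proof.* Monotonicity is proved in Appendix B for (a) and in Appendix C for (b). It implies that for $D_r\le\epsilon<D_{r+1}$ the edges are exactly the pairs at separation at most $r$. By (T4), homology in degree $2l+1$ occurs precisely for $p\le r<q$. It has rank one there and is preserved by the inclusions. Reduced homology in degree $2l$ occurs only at $r=lL/(2l+1)$, with rank $L-2r-1=L/(2l+1)-1$. $\blacksquare$

In particular, the critical loop is the bar $[D_1,D_{\lceil L/3\rceil})$. Reference [5] attributes its death to the connection of opposite sites. In fact it dies at a third of the chain, although both distances tend to $2\ln2$ as $L\to\infty$.

**Corollary V.2.** *At $h=1$ and for the von Neumann entropy, the $H_1$ bar has length $\frac12\ln L+O(1)$. For fixed $l\ge1$, the length of the $H_{2l+1}$ bar converges to*

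$$
\frac12\ln\frac{\cos\frac{\pi}{4l+6}}{\cos\frac{\pi}{4l+2}} .
$$

The proof is at the end of Appendix B. The prefactor $\frac12$ is four times the scaling dimension of the Ising spin.

For $h<1$, Griffiths' inequality bounds each $x_{ij}$ below by the end-to-end correlation of an open chain. That correlation is positive and tends to $1-h^2$ as the chain grows [22], so all $\lambda_{ij}$ are bounded. The length of the longest $H_1$ bar therefore separates all three regimes:

| Field | Length of the longest $H_1$ bar |
|---|---|
| $h<1$ | $O(1)$ |
| $h=1$ | $\frac12\ln L+O(1)$ |
| $h>1$ | $\frac23L\ln h+o(L)$ |

## VI. Example 3: Curved spaces and torsion

Theorem IV.1 already shows that the coefficients matter. On the Klein bottle with $h>h_c$, the limiting barcode over $\mathbb Z_2$ has two $H_1$ bars and one $H_2$ bar born at zero. Over $\mathbb Z_3$ it has one such $H_1$ bar and no such $H_2$ bar. We now treat arbitrary manifolds.

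Let $N$ be a closed connected Riemannian manifold with distance $d_N$. Let $V$ be a maximal $\delta$-separated subset, and join two of its points when their distance is at most $3\delta$. For small $\delta$, volume comparison bounds the degree of this graph $G$ by a constant $\Delta$ that depends only on $N$.

**Theorem VI.1.** *Fix $h>\Delta$. There are scales $s<s'$, independent of $\delta$, such that for all small $\delta$ the ground state on $G$ satisfies*

$$
\operatorname{im}\big[H_k(K_s;\mathbb A)\to H_k(K_{s'};\mathbb A)\big]\cong H_k(N;\mathbb A)
$$

*for every $k$ and every abelian group $\mathbb A$.*

*Proof.* An isolated spin has $g(\tau)=e^{-2h|\tau|}$. Iterating Eq. (4) with $B$ a single site gives $x_{ij}\le(\Delta/h)^{d_G(i,j)}$, where $d_G$ is the graph distance. Equation (6) and Griffiths' inequality give $x_{ij}\ge t^{d_G(i,j)}$. By Theorem III.1,

$$
2\ln(h/\Delta)\,d_G(i,j)-C_h\le\lambda_{ij}\le\ln(1+4h^2)\,d_G(i,j)+C_h .
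$$

Following a geodesic in steps of at most $\delta$ shows that $d_N/(3\delta)\le d_G\le d_N/\delta+1$. Thus $\lambda$ and $d_N/\delta$ bound each other, up to constants independent of $\delta$.

Let $\pi:N\to V$ send each point to a nearest site, so that it moves points by at most $\delta$. We can choose, in turn, constants $s$, $C_1\ge3$, $s'>s$ and $C_2\ge C_1+2$ for which the maps

$$
\mathrm{VR}_\delta(N)\xrightarrow{\ \pi\ }K_s\hookrightarrow\mathrm{VR}_{C_1\delta}(N)\xrightarrow{\ \pi\ }K_{s'}\hookrightarrow\mathrm{VR}_{C_2\delta}(N)
$$

are simplicial. The composite $K_s\to K_{s'}$ is the inclusion. The two composites between consecutive Vietoris–Rips complexes are contiguous to inclusions. For small $\delta$ they induce isomorphisms, by (T2). Hence $H_k(K_s;\mathbb A)$ maps onto the homology of the middle complex, which injects into $H_k(K_{s'};\mathbb A)$. The middle complex has the homology of $N$. $\blacksquare$

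Lens spaces give torsion of every order. The information that $\mathbb Z_2$ coefficients lose is therefore present in ground states of two-body Hamiltonians.

## VII. Discussion

Theorem III.1 explains both the success and the limits of the method for Ising ferromagnets. Up to a bounded error, the barcode is that of the metric $-2\ln\langle X_iX_j\rangle$. It finds the transition without being told which observable orders. Its macroscopic part, however, contains no information beyond that correlation function.

The long loops also belong to the whole paramagnetic phase. On the logarithmic scale they grow linearly with $L$ there, while the critical loop of the chain grows only logarithmically.

Some questions remain open. For the von Neumann entropy at $h\ne1$ we have proved the scaling limit, but not the finite-size formula of Theorem V.1. That formula would follow from monotonicity of $M_{0r}$ in $r$, for which Lemma B.1 gives a sufficient condition. In dimensions $d\ge2$ we have not determined the growth of the bars at $h_c$ beyond the bound $o(L)$. Our methods rely on ferromagnetic ground states and do not address the many-body localized eigenstates also studied in Ref. [5].

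## VIII. Conclusion

For the transverse-field Ising model in any dimension, the entanglement barcode defines an order parameter whose threshold is exactly the critical field. In the paramagnet, the mutual information converges to a flat metric and its barcode recovers the homology of space. At sufficiently strong field it recovers the integral homology of any closed manifold. For the critical chain, the barcode is now known in every degree at each size $L\ge6$.

## Appendix A: Correlation length and the critical field

We use three published facts about the ground state on $\mathbb Z^d$.

* **(P1)** For $h>h_c$, $g_a(\tau)$ decays exponentially in $|a|+|\tau|$. This is Theorem 1.1 of Ref. [19] for the plus state, which dominates $g$ by Griffiths' inequality.
* **(P2)** For $h<h_c$, $\inf_ag_a(0)>0$ (Sec. 2.3 of Ref. [19]).
* **(P3)** At $h_c$ the spontaneous magnetization vanishes (Ref. [19] for $d=1$ and Ref. [20] for $d\ge2$).

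Facts (P1) and (P2) give $\kappa>0$ for $h>h_c$ and $\kappa=0$ for $h<h_c$.

Griffiths' inequality, applied through the space-time point $(a,\tau)$, gives $g_a(\tau)^2\le g_{2a}(0)$. Hence

$$
g_a(\tau)\le e^{-\nu(a)}\qquad\text{for all }\tau. \tag{A1}
$$

Suppose that $\kappa>0$ and that $g_a(\tau)\le Ce^{-\alpha|\tau|}$ uniformly in $a$, for some $\alpha>0$. Integrating the smaller of the two bounds gives

$$
\int g_a(\tau)\,d\tau\le C'(1+\nu(a))\,e^{-\nu(a)}.
$$

The sum defining $\varphi(B_R)$ has $O(R^d)$ terms, each with $R-\kappa<\nu(a)\le R$. Since $g^B\le g$, Eq. (7) follows. By (P1), this applies whenever $h>h_c$.

Now suppose that $\kappa(h_c)>0$. By Griffiths' inequality, $g_a(\tau)$ is at most the magnetization at the centre of a space-time box of radius $|\tau|/2$ with plus boundary conditions. By (P3), this tends to zero as $|\tau|\to\infty$. Equation (A1) and dominated convergence then show that $\chi(\tau)=\sum_ag_a(\tau)$ is bounded and tends to zero.

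Simon's inequality, with a time slice as the separating set, gives $\chi(\tau+\tau')\le\chi(\tau)\chi(\tau')$ for $\tau,\tau'>0$. So $\chi$ decays exponentially, and Eq. (7) holds at $h_c$. Some finite set $B$ therefore has $\varphi(B)<1$.

The ground state on $B$ is nondegenerate, so $\varphi(B)$ is continuous in $h$. Thus $\varphi(B)<1$ also at some $h<h_c$. Iterating Eq. (4) there gives $g_a(0)\to0$ as $|a|\to\infty$, which contradicts (P2). We conclude that $\kappa(h_c)=0$.

Finally, $\kappa$ is the infimum over $n$ and $B$ of the continuous functions $-\frac1n\ln g^B_{0,(n,0,\dots,0)}(0)$. It is therefore upper semicontinuous. Since $\kappa\ge0$ and $\kappa(h_c)=0$, it is continuous at $h_c$.

## Appendix B: Mutual information of the critical chain

Consider a two-site state of the form (5) with $m_i=m_j=m>0$. Put

$$
z=m^2+c,\qquad u=\sqrt{4m^2+(x+y)^2},\qquad v=x-y.
$$

Its eigenvalues are $(1+z\pm u)/4$ and $(1-z\pm v)/4$. The mutual information is not monotone in $x$, $y$ and $c$ separately, so we need a comparison lemma.

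**Lemma B.1.** *Take two such states of full rank with the same $m$, each satisfying $x\ge y\ge0$ and $c\ge xy$. Mark the second with primes. Suppose that $x>x'$, $y\ge y'$ and $c\ge c'$, and that either*

*(i) $v\ge v'$, or*

*(ii) $c+v\ge c'+v'$ and $u+v\ge u'+v'$.*

*Then $M>M'$.*

*Proof.* Let $F(u,v,z)$ be the sum of $\mu\ln\mu$ over the four values $\mu=1+z\pm u$ and $\mu=1-z\pm v$. Then $M-M'=(F-F')/4$. The partial derivatives are

$$
F_u=\ln\frac{1+z+u}{1+z-u}>0,\qquad F_v=\ln\frac{1-z+v}{1-z-v}\ge0,
$$

$$
F_z=\ln\frac{(1+z)^2-u^2}{(1-z)^2-v^2}.
$$

The sign of $F_z$ is that of $w=4z-u^2+v^2=4(c-xy)$. Since $z\ge0$ and $u>v$, we also have

$$
F_u+F_z-F_v=2\ln\frac{1+z+u}{1-z+v}>0 .
$$

In case (i), move from the primed to the unprimed state linearly in $(x,y,c)$. Along this segment $w$ is concave, hence nonnegative. The variable $u$ increases strictly, while $v$ and $z$ do not decrease. So $F$ increases strictly.

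In case (ii) we may assume $\gamma=v'-v>0$. Move linearly in $(u,v,z)$. The total increments of $u$ and $z$ are at least $\gamma$, and that of $v$ is $-\gamma$. Thus $w$ is again concave and nonnegative. The derivative of $F$ along the segment is at least $(F_u+F_z-F_v)\gamma>0$. $\blacksquare$

**Correlation functions.** Let $h=1$ and $L\ge6$, and set

$$
\theta=\frac\pi{2L},\qquad s_k=\sin k\theta,\qquad e_r=\frac{s_1^2}{s_{2r-1}s_{2r+1}}=\frac{s_1^2}{s_{2r}^2-s_1^2}.
$$

In the free-fermion solution [22], the sum over antiperiodic momenta gives the contraction $G_n=1/(Ls_{2n-1})$. With $\mathcal D_r^{(p)}=\det(G_{i-j+p})_{i,j=1}^r$, the standard formulas are

$$
m=-G_0=\frac1{Ls_1},\qquad x_r=\mathcal D_r^{(1)},\qquad y_r=-\mathcal D_r^{(-1)},\qquad c_r=-G_rG_{-r}.
$$

Cauchy's determinant formula gives $x_r=m^r\prod_{k=1}^{r-1}(1+e_k)^{r-k}$, and hence $x_{r+1}x_{r-1}=(1+e_r)x_r^2$.

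The symmetry $G_{1-n}=-G_n$ gives $\mathcal D_r^{(0)}=(-1)^rx_r$. The Desnanot–Jacobi identity for $\mathcal D^{(0)}_{r+1}$ then reads $x_{r+1}x_{r-1}=x_r^2+x_ry_r$. Therefore

$$
x_1=m,\qquad y_r=e_rx_r,\qquad c_r=m^2e_r. \tag{B1}
$$

Now let $1\le r\le\lfloor L/2\rfloor-1$. The symmetry $x_r=x_{L-r}$ gives

$$
\ln\frac{x_r}{x_{r+1}}=\frac12\sum_{k=r+1}^{L-r-1}\ln(1+e_k). \tag{B2}
$$

Since $e_k=\frac12\tan\theta\,[\cot(2k-1)\theta-\cot(2k+1)\theta]$, the corresponding sum of the $e_k$ telescopes:

$$
\Sigma_r:=\sum_{k=r+1}^{L-r-1}e_k=\tan\theta\,\cot(2r+1)\theta>0. \tag{B3}
$$

Thus $x_r$ and $e_r$ decrease strictly up to $r=\lfloor L/2\rfloor$. By Eq. (B1), so do $y_r$ and $c_r$. Also $c_r\ge x_ry_r$, because $x_r\le m$.

We have $\theta\le\pi/12$. On this range $\theta/\sin\theta$ increases, while $s_3/s_1$, $s_5/s_1$ and $s_5/s_2$ decrease. Their values at the endpoints give

$$
m<0.644,\quad \tfrac13<e_1<0.3661,\quad \tfrac1{15}<e_2<0.1,\quad \frac{s_2^2}{s_5^2-s_2^2}<0.37. \tag{B4}
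$$

In particular $0<y_r<x_r$.

**Separations $r\ge2$.** We verify condition (i). A trigonometric simplification, together with $s_{2r+1}\ge s_5$, gives

$$
e_r-e_{r+1}=\frac{s_2^2}{s_{2r+1}^2-s_2^2}\,\Sigma_r<0.37\,\Sigma_r .
$$

Every $e_k$ in Eq. (B2) is at most $e_2$. Since $v_r=(1-e_r)x_r$,

$$
\ln\frac{v_r}{v_{r+1}}=\ln\frac{x_r}{x_{r+1}}-\ln\frac{1-e_{r+1}}{1-e_r}>\Big(\frac1{2.2}-\frac{0.37}{0.9}\Big)\Sigma_r>0 .
$$

**Separation $r=1$.** We verify condition (ii). Here $x_2=m^2(1+e_1)$, so

$$
\frac{(c_1+v_1)-(c_2+v_2)}m=1-e_1-m(1-e_1e_2)>0.6339-0.644\cdot\tfrac{44}{45}>0 .
$$

With $b=m(1+e_1)<0.88$, we also have

$$
\frac{u_1+v_1}m=\sqrt{4+(1+e_1)^2}+1-e_1>3.05,
$$

$$
\frac{u_2+v_2}m=\sqrt{4+b^2(1+e_2)^2}+b(1-e_2)<3.04 .
$$

The first expression decreases in $e_1$. The second increases in $b$ and decreases in $e_2$. Both bounds therefore follow by inserting the extreme values allowed by Eq. (B4).

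**Full rank.** The two preceding steps show that $c_r+v_r$ decreases. Moreover, $c_1+v_1=m[1-e_1(1-m)]<0.57$ and $m^2<0.42$. Hence $1-z_r-v_r>0$. Since $w\ge0$, also $(1+z_r)^2-u_r^2\ge(1-z_r)^2-v_r^2>0$.

All hypotheses of Lemma B.1 now hold, and $M_{0r}>M_{0,r+1}$. This proves monotonicity in Theorem V.1(a).

**Proof of Corollary V.2.** We have $e_k=O(\min(k,L-k)^{-2})$. Equations (B2) and (B3) therefore give

$$
\ln\frac{x_r}{x_{r+1}}=\tfrac12\tan\theta\,\cot(2r+1)\theta+O(r^{-3}).
$$

Summing from $r=1$ to $\lceil L/3\rceil-1$ gives $\frac14\ln L+O(1)$. The statement about $H_1$ follows from Theorem III.1.

If $p/L\to\alpha$ and $q/L\to\alpha'$ with $0<\alpha<\alpha'<\frac12$, the sum from $p$ to $q-1$ is a Riemann sum. It gives

$$
\ln\frac{x_p}{x_q}\to\frac14\ln\frac{\sin\pi\alpha'}{\sin\pi\alpha}.
$$

At these separations $x_r$ is of order $L^{-1/4}$, while $y_r$ and $c_r$ are $O(L^{-2})$. Expand the relative entropy to second order around the product state, which has full rank uniformly in $L$. This gives $M_{0r}=C(m)\,x_r^2(1+o(1))$, with $C(m)>0$ independent of $r$. The bar therefore has length $2\ln(x_p/x_q)+o(1)$. Inserting $\alpha=\frac l{2l+1}$ and $\alpha'=\frac{l+1}{2l+3}$ gives the stated limit. $\blacksquare$

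## Appendix C: Rényi entropies

This is a reflection-positivity argument, of the kind used for spin correlations in Ref. [23] and for Rényi entropies in field theory in Ref. [24]. The one-site entropies do not depend on $r$. It therefore suffices to show that $\operatorname{tr}\rho_{0r}^n$ is nonincreasing for $1\le r\le L/2$.

Use the approximation (3). Let $\omega$ list all classical spins above one site, in the $n$ kets and the $n$ bras. Neighbouring sites are coupled by the matrix $\mathsf T(\omega,\omega')=e^{\eta\,\omega\cdot\omega'}$. It is a tensor power of a positive definite $2\times2$ matrix, so it is positive definite.

Let $W\ge0$ be the diagonal matrix that contains the temporal weights and glues each ket to its own bra. Let $W'$ be the same matrix with the replicas glued cyclically. Define the real symmetric matrices

$$
\mathsf S=\mathsf T^{1/2}W\mathsf T^{1/2}\ge0,\qquad \mathsf A=\mathsf T^{1/2}W'\mathsf T^{1/2}.
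$$

Up to a positive factor independent of $r$, $\operatorname{tr}\rho_{0r}^n$ equals

$$
f(r)=\operatorname{Tr}\big(\mathsf A\,\mathsf S^{r-1}\mathsf A\,\mathsf S^{L-r-1}\big).
$$

Work in an eigenbasis of $\mathsf S$, with eigenvalues $\mu_a\ge0$. For $2r+1\le L$,

$$
f(r)-f(r+1)=\frac12\sum_{a,b}\mathsf A_{ab}^2\,(\mu_a\mu_b)^{r-1}(\mu_a-\mu_b)\big(\mu_a^{L-2r-1}-\mu_b^{L-2r-1}\big)\ge0 .
$$

The inequality passes to the ground state. This proves monotonicity in Theorem V.1(b).
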